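\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Weights and the $L^p$-Schwartz isomorphism]
{On differential-reflection operators: the weights for which the
$L^p$-Schwartz isomorphism theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

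\begin{abstract}
We study the Fourier transform $\cF_{A,\varepsilon}$ attached to the
differential-reflection operators of Ben Sa\"{\i}d, Boussen and Sifi. At infinity
we assume only that $A'/A$ has a finite limit $2\varrho$. For $\varrho>0$, $0<p<2$ and
any real $\varepsilon$, we give explicit necessary and sufficient conditions on $A$
for $\cF_{A,\varepsilon}$ to map the $L^p$-Schwartz space isomorphically onto the
Schwartz space of a region $\Omega_{p,\varepsilon}\subset\C$.

For Ch\'ebli functions we also settle the cases $p=2$ and $\varrho=0$. When
$\varrho>0$, the condition at $p=2$ is strictly stronger than the one for $p<2$.
The region $\Omega_{p,\varepsilon}$ is in general not a strip, and our results
correct the earlier isomorphism theorem when $\varrho>0$ and $|\varepsilon|<1$.
\end{abstract}
\maketitle

\section{Introduction}

Operators combining derivatives with reflections entered harmonic analysis with the
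work of Dunkl \cite{Dun}. Trigonometric versions were soon found by Heckman
\cite{Hec} and by Cherednik \cite{Cher}. On the real line all three belong to the family
\[
\Lambda_{A,\varepsilon}f(x)=f'(x)+\frac{A'(x)}{A(x)}\,\frac{f(x)-f(-x)}2
-\varepsilon\varrho f(-x),\qquad \varepsilon\in\R,
\]
introduced by Ben Sa\"{\i}d, Boussen and Sifi \cite{BBS}. Our only standing
assumptions on the weight $A$ are the following.
\begin{itemize}
\item[(H0)] The limit $2\varrho:=\lim_{x\to+\infty}A'(x)/A(x)$ exists in $[0,\infty)$.
\item[(H1)] $A(x)=|x|^{2\alpha+1}B(x)$, with $\alpha>-1/2$ and $B$ smooth, even,
positive, $B(0)=1$.
\end{itemize}
One calls $A$ a \emph{Ch\'ebli function} if moreover, on $(0,\infty)$, $A$ is
increasing and unbounded and $A'/A$ is nonincreasing. Let
$\Psi_{A,\varepsilon}(\lambda,\cdot)$ be the solution of
$\Lambda_{A,\varepsilon}\Psi=i\lambda\Psi$, $\Psi(0)=1$, and put
\[
\cF_{A,\varepsilon}f(\lambda)=\int_\R f(x)\Psi_{A,\varepsilon}(\lambda,-x)A(x)\,dx,
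\qquad f\in\cD(\R)=C_c^\infty(\R).
\]
For $0<p\le2$, the $L^p$-Schwartz space $\cS_p(\R)$ is the space of smooth functions
for which all the seminorms $\sup_x(1+|x|)^ne^{2\varrho|x|/p}|f^{(k)}(x)|$ are finite.

On symmetric spaces, the image of such a space under the spherical transform was
found by Harish-Chandra \cite{HC} for $p=2$ and by Trombi and Varadarajan \cite{TV}
for $p<2$. Anker \cite{Ank} deduced these results from the Paley--Wiener theorem.
Analogues in the Heckman--Opdam and Cherednik theories appear in \cite{Del,Sch,NPP}.
Two works are closest to ours. Bloom and Xu \cite{BX} treat even functions, for
Ch\'ebli functions subject to further conditions at infinity. In \cite{BBS} (see also
\cite{BBS2}), $A$ is a Ch\'ebli function such that
\begin{itemize}
\item[(H4)] for large $x$, $A'/A$ equals $2\varrho+e^{-\delta x}E(x)$ if $\varrho>0$,
and $(2\alpha+1)/x+e^{-\delta x}E(x)$ if $\varrho=0$, where $\delta>0$ and $E$ and
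all its derivatives are bounded.
\end{itemize}
For $|\varepsilon|\le1$ and $0<p\le 2/(1+\sqrt{1-\varepsilon^2})$, Theorem 8.12 of
\cite{BBS} asserts that $\cF_{A,\varepsilon}$ is an isomorphism from $\cS_p(\R)$ onto
the Schwartz space of the strip
\[
\C_{p,\varepsilon}=\big\{\lambda:\ |\Im\lambda|\le
\varrho\big(2/p-1-\sqrt{1-\varepsilon^2}\big)\big\}.
\]

These works give sufficient conditions. Here we determine exactly which weights
admit an isomorphism theorem, with no restriction linking $p$ and $\varepsilon$. Set
\[
\eta=\Big(\frac2p-1\Big)\varrho,\qquad
\Omega_{p,\varepsilon}=\Big\{\lambda\in\C:\
\big|\Im\sqrt{\lambda^2-(1-\varepsilon^2)\varrho^2}\,\big|\le\eta\Big\}.
\]
For a closed set $\Omega\subset\C$ without isolated points, let $\cS(\Omega)$ be the
space of functions $h$ on $\Omega$ which have complex derivatives of all orders
(limits of difference quotients within $\Omega$) and finite seminorms
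$\sup_\Omega(1+|\lambda|)^n|h^{(k)}(\lambda)|$. For a strip or a line this is the
usual Schwartz space. We are concerned with the property
\begin{itemize}
\item[(I)] $\cF_{A,\varepsilon}$ extends to a topological isomorphism from
$\cS_p(\R)$ onto $\cS(\Omega_{p,\varepsilon})$.
\end{itemize}
The answer is expressed through
\[
w(x)=\frac{A'(x)}{2A(x)}-\varrho,\qquad W_x(\tau)=\int_1^xw(t)e^{-i\tau t}\,dt .
\]

Our first result (Theorem \ref{main}) is that for $\varrho>0$, $0<p<2$ and
$\varepsilon\in\R$, \emph{property {\rm(I)} holds if and only if the following three
conditions do}.
\begin{itemize}
\item[(C1)] Each derivative of $w$ has at most polynomial growth on $[1,\infty)$.
\item[(C2)] $\displaystyle |W_x(0)|+\sup_{\xi\in\R}\int_\xi^{\xi+1}|W_x(\tau)|^2d\tau
=O(\log x)$ as $x\to\infty$.
\item[(C3)] $\displaystyle\int_0^\infty|f'|^2A\,dx\ge(\varrho^2-\eta^2)
\int_0^\infty|f|^2A\,dx$ for all even $f\in\cD(\R)$.
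\end{itemize}
Condition (C3) is automatic if $p\le1$, and also if $w\geq0$. Neither monotonicity
nor a rate of convergence of $A'/A$ is required. For instance
$w(x)=\sin(x^2)/\log x$, for large $x$, satisfies (C1) and (C2).

Our second result (Theorem \ref{cheb}) is a complete answer for Ch\'ebli functions.
For all $\varrho\geq0$, $0<p\le2$ and $\varepsilon\in\R$, \emph{property {\rm(I)}
holds if and only if {\rm(C1)} holds and}
\begin{equation}\label{theta}
\int_1^xw(t)^\theta dt=O(\log x),\qquad
\theta=\begin{cases}1/2&\text{if $p=2$ and $\varrho>0$},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
To our knowledge both results are new even for even functions. We do not treat
$p=2$ or $\varrho=0$ outside the class of Ch\'ebli functions.

In particular, (I) holds for all $p\le 2$ and all $\varepsilon$ under the hypotheses
of \cite{BBS}. If $\varepsilon=\pm1$ or $\varrho=0$, then
$\Omega_{p,\varepsilon}=\C_{p,\varepsilon}$ and we recover \cite[Theorem 8.12]{BBS}.
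In the remaining cases the surjectivity asserted there fails (Corollary \ref{corr}).

Several ideas are borrowed. The splitting \eqref{split} is from \cite{BBS}, and the
truncation in Lemma \ref{anker} is Anker's \cite{Ank}. The Riccati equation of
Section 4 is a form of asymptotic integration in the manner of Hartman and Wintner
\cite{HW}. The use of a quadratic term of definite sign is in the spirit of the sum
rules of spectral theory \cite{DK,BD}. The main new step is Proposition \ref{key},
which bounds that term from both sides uniformly in the frequency.

Section 2 collects the facts we need on the associated Sturm--Liouville operator.
Section 3 removes the parameter $\varepsilon$, and Section 4 estimates the
eigenfunctions. The two theorems are proved in Sections 5 and 6.

\section{Background}

We write $\br z=1+|z|$ and $T_b=\{\mu\in\C:|\Im\mu|\le b\}$. The letters $c,C,N$ denote
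positive constants which may change from line to line. A subscript $e$ indicates even
functions, and $\cD_{e,R}$ consists of the elements of $\cD_e=\cD_e(\R)$ supported in
$[-R,R]$. The norm of $L^2_A=L^2(\R_+,A\,dx)$ is $\|\cdot\|$. We fix a smooth
$\chi\ge0$ supported in $[-1,1]$ with $\int\chi=1$. Note that $2\varrho/p=\eta+\varrho$ and
\begin{equation}\label{AW}
A(x)=A(1)\,e^{2\varrho(x-1)+2W_x(0)},\qquad x\ge1.
\end{equation}

Let $\cC g(\mu)=\int_0^\infty g(t)\cos(\mu t)\,dt$. By the classical Paley--Wiener
theorem, $PW_{e,R}:=\cC(\cD_{e,R})$ is the space of even entire functions $h$ with
$\br\mu^ne^{-R|\Im\mu|}h(\mu)$ bounded for each $n$. It is also classical that $\cC$
is a topological isomorphism onto $\cS_e(T_\eta)$ from the space of even smooth
functions with finite seminorms
\begin{equation}\label{euc}
\sup_t\,\br t^ne^{\eta|t|}|g^{(k)}(t)|.
\end{equation}
Hence $PW_e=\bigcup_RPW_{e,R}$ is dense in the Fr\'echet space $\cS_e(T_\eta)$.
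Likewise $\cD_e$ is dense in the Fr\'echet space $\cS_{p,e}(\R)$.

Put $\Delta=d^2/dx^2+(A'/A)\,d/dx$ and
\[
\cM g(x)=\frac1{A(x)}\int_0^xgA\,dt=\frac x{B(x)}\int_0^1g(tx)B(tx)t^{2\alpha+1}dt .
\]
Let $\varphi_\mu$ be the solution of the Volterra equation
$\varphi_\mu'=-(\mu^2+\varrho^2)\cM\varphi_\mu$, $\varphi_\mu(0)=1$. It is the unique
smooth even solution of $\Delta\varphi=-(\mu^2+\varrho^2)\varphi$ with $\varphi(0)=1$,
and it is even and entire in $\mu$.

\begin{lema}\label{energy}
Let $y\in C^2[0,R]$ satisfy $y(0)=1$, $y'(0)=0$ and $y''+my'+(\mu^2+q)y=0$ on $(0,R]$.
Assume that $\mu\ne0$, that $q,m_0\ge0$ are constants, and that $m(x)\ge-m_0$. Then
$|y(x)|\le\exp\big((|\Im\mu|+m_0+q/|\mu|)x\big)$.
\end{lema}
\begin{proof}
Let $E=|\mu|^2|y|^2+|y'|^2$. Since $\big||\mu|^2-\mu^2\big|=2|\mu||\Im\mu|$, we have
\[
E'=2\Re\big((|\mu|^2-\mu^2-q)y\overline{y'}\big)-2m|y'|^2
\le\big(2|\Im\mu|+q/|\mu|+2m_0\big)E.\qedhere
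\]
\end{proof}

The operator $\cM$ is bounded on each $C^k[-R,R]$. Lemma \ref{energy} (for
$|\mu|\geq1$) and induction on $k$ therefore give
\begin{equation}\label{loc}
|\partial_x^k\varphi_\mu(x)|\le C_{R,k}\br\mu^{2k}e^{R|\Im\mu|},
\qquad |x|\le R,\ \mu\in\C.
\end{equation}
In particular, for each $b$ there is $c\in(0,1)$ such that
\begin{equation}\label{half}
\Re\varphi_\mu(x)\ge1/2,\qquad \mu\in T_b,\ |x|\le c\br\mu^{-2}.
\end{equation}

Write $\cF_\Delta f(\mu)=\hat f(\mu)=\int_0^\infty f\varphi_\mu A\,dx$. The endpoint
$0$ is regular or entrance for $\Delta$ by (H1), and $\infty$ is natural by (H0). The
Weyl--Titchmarsh--Kodaira theorem then takes the following form; see
\cite[Section 2.2]{SGY}.

\begin{thm}\label{spec}
There is a locally finite positive measure $\nu$ on
$\Sigma=[0,\infty)\cup i[0,\varrho]$ such that $\cF_\Delta$ extends to a unitary map
$L^2_A\to L^2(\nu)$, with inverse $\cF_\Delta^{-1}h=\int h(\mu)\varphi_\mu\,d\nu(\mu)$.
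If $f$ is smooth and even and $f,\Delta f\in L_A^2$, then
$\widehat{\Delta f}=-(\mu^2+\varrho^2)\hat f$.
\end{thm}

Applying this to the indicator function of $[0,c\br T^{-2}]$ and using \eqref{half}, we get
\begin{equation}\label{temp}
\nu(\{|\mu|\le T\})\le C\br T^N .
\end{equation}
Moreover $[0,\infty)\subset\supp\nu$. Indeed, for $\mu\geq0$ let
$f_n(x)=e^{(i\mu-\varrho)|x|}\chi((|x|-y_n)/n)$, where $y_n>n$ is so large that
$|w|\le1/n$ on $[y_n-n,y_n+n]$. On this interval $e^{-2\varrho x}A(x)$ varies by a
bounded factor, and so $\|(\Delta+\mu^2+\varrho^2)f_n\|\le C\|f_n\|/n$.

The next statement is the Paley--Wiener theorem of Ch\'ebli and Trim\`eche
\cite{Che,Tri}. We include a proof under our hypotheses.

\begin{prop}\label{pw}
For each $R>0$, $\cF_\Delta$ is a bijection from $\cD_{e,R}$ onto $PW_{e,R}$.
\end{prop}
\begin{proof}
For $f\in\cD_{e,R}$, estimating the transforms of the $\Delta^nf$ by \eqref{loc} gives
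$\hat f\in PW_{e,R}$. Injectivity follows from Theorem \ref{spec}.

Let $h=\cC g$ with $g\in\cD_{e,R}$. Then $f=\int h\varphi_\mu\,d\nu$ is smooth and even
by \eqref{loc} and \eqref{temp}. Choose $0\le\phi_\delta\in\cD_{e,\delta}$ with
$\int_0^\infty\phi_\delta A\,dx=1$. The smooth function
$v(t,x)=\int\cos(\mu t)\hat\phi_\delta(\mu)\varphi_\mu(x)\,d\nu$ solves
$v_{tt}=(\Delta+\varrho^2)v$ with Cauchy data $(\phi_\delta,0)$. By finite propagation
speed it vanishes for $x>|t|+\delta$; the characteristic triangles involved avoid $x=0$.
Integrate against $g(t)$ and let $\delta\to0$. As $\hat\phi_\delta\to1$ boundedly on
$\Sigma$, we obtain $f(x)=0$ for $x>R$. Finally, the entire functions $\hat f$ and $h$
agree on $\supp\nu\supset[0,\infty)$, hence everywhere.
\end{proof}

\begin{lema}\label{gap}
The following are equivalent: {\rm1)} condition {\rm(C3)}; {\rm2)}
$\supp\nu\subset T_\eta$; {\rm3)} the functional
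$h\mapsto\cF_\Delta^{-1}h(0)=\int h\,d\nu$ on $PW_e$ is continuous for the topology
of $\cS(T_\eta)$.
\end{lema}
\begin{proof}
Condition (C3) says that $\int(\mu^2+\eta^2)|h|^2d\nu\ge0$ for all $h\in PW_e$. So 2)
implies 1), and by \eqref{temp} it implies 3).

If 2) fails, then $\nu(i[\eta',\varrho])>0$ for some $\eta'>\eta$. Take
$0\le g\in\cD_e$, $g\ne0$, and $h_t(\mu)=\cos(t\mu)\,\cC g(\mu)$. This function is real
on $\Sigma$, and $\cC g>0$ on $i\R$. For large $t$,
\[
\int(\mu^2+\eta^2)h_t^2\,d\nu\le Ce^{2\eta t}-ce^{2\eta't}<0,\qquad
\int h_t^2\,d\nu\ge ce^{2\eta't}.
\]
Each seminorm of $h_t^2$ in $\cS(T_\eta)$ is $O(t^Ne^{2\eta t})$. Thus 1) and 3) fail.
\end{proof}

\section{Reduction to even functions}

The set $\Omega_{p,\varepsilon}$ may be disconnected or pinched at the origin. For
$p=2$, $\varrho>0$ and $|\varepsilon|>1$ it is a cross. One lemma covers all these shapes.

\begin{lema}\label{square}
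Let $\Pi\subset\C$ be closed and convex, with more than one point, and let
$\Omega=\{\lambda:\lambda^2\in\Pi\}$.
\begin{enumerate}
\item[1)] Multiplication by $\lambda$ is a topological isomorphism from
$\cS_e(\Omega)$ onto the space of odd functions in $\cS(\Omega)$.
\item[2)] The map $H\mapsto H(\lambda^2)$ is a topological isomorphism from
$\cS(\Pi)$ onto $\cS_e(\Omega)$.
\end{enumerate}
\end{lema}
\begin{proof}
Both maps are continuous and injective. We construct continuous inverses.

1) Let $h$ be odd. The function $h/\lambda$ has derivatives of all orders on
$\Omega\setminus\{0\}$, with the required bounds outside any neighbourhood of $0$.
This suffices if $0\notin\Omega$. If $0\in\Omega$, then $\Omega$ is star-shaped about
$0$, and we set
\[
q_k(\lambda)=\int_0^1t^kh^{(k+1)}(t\lambda)\,dt .
\]
These functions are continuous, $|q_k|\le\sup|h^{(k+1)}|$, and
$\frac d{dt}q_k(t\lambda)=\lambda q_{k+1}(t\lambda)$ for $0\le t\le1$. At a point
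$\lambda\ne0$ we have $q_0=h/\lambda$, and its derivatives can be computed along
$[0,\lambda]$. Hence $q_0^{(k)}=q_k$ off the origin. Also
$q_k(\lambda)-q_k(0)=\lambda\int_0^1q_{k+1}(t\lambda)\,dt$, so $q_k'(0)=q_{k+1}(0)$.

2) By 1), $\partial h=h'/(2\lambda)$ defines a continuous operator on $\cS_e(\Omega)$.
Write $\partial^kh(\lambda)=H_k(\lambda^2)$. The $H_k$ are continuous on $\Pi$. A local
branch of the square root shows that $H_k'=H_{k+1}$ off the origin. If $0\in\Pi$,
integration along segments $[0,z]$ gives the same identity at $0$. Thus
$H_0\in\cS(\Pi)$, and $H_0$ depends continuously on $h$.
\end{proof}

\begin{prop}\label{red}
For every $\varepsilon\in\R$ and $0<p\le2$, property {\rm(I)} is equivalent to
\begin{itemize}
\item[$(\mathrm I_e)$] $\cF_\Delta:\cD_e\to PW_e$ is a homeomorphism for the topologies
induced by $\cS_p(\R)$ and $\cS(T_\eta)$.
\end{itemize}
\end{prop}
\begin{proof}
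Let $\mu^2=\lambda^2-(1-\varepsilon^2)\varrho^2$. Separating even and odd parts in the
eigenvalue equation gives, as in \cite[Theorem 3.2]{BBS},
$\Psi_{A,\varepsilon}(\lambda,\cdot)=\varphi_\mu+(i\lambda+\varepsilon\varrho)\cM\varphi_\mu$.
Decompose $f\in\cD(\R)$ into its even and odd parts $f_e$, $f_o$, and put
$Jf_o(x)=-\int_{|x|}^\infty f_o\,dt$. By Fubini's theorem,
\begin{equation}\label{split}
\cF_{A,\varepsilon}f(\lambda)=2\widehat{f_e}(\mu)
+2(i\lambda+\varepsilon\varrho)\widehat{Jf_o}(\mu).
\end{equation}
The map $f\mapsto(f_e,Jf_o)$ is a topological isomorphism
$\cS_p(\R)\to\cS_{p,e}(\R)^2$ which sends $\cD(\R)$ onto $\cD_e^2$.

The set $\Pi=\{\mu^2:\mu\in T_\eta\}=\{z:|z|-\Re z\le2\eta^2\}$ is closed and convex.
Apply Lemma \ref{square} to $\Pi$ and to $\Pi+(1-\varepsilon^2)\varrho^2$. It shows that
$(h_1,h_2)\mapsto 2h_1(\mu)+2(i\lambda+\varepsilon\varrho)h_2(\mu)$ is a topological
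isomorphism $\cS_e(T_\eta)^2\to\cS(\Omega_{p,\varepsilon})$. By \eqref{split}, these two
isomorphisms identify $\cF_{A,\varepsilon}$ with $\cF_\Delta\oplus\cF_\Delta$. We conclude
by Proposition \ref{pw}, density and completeness.
\end{proof}

\section{Growth of the eigenfunctions}

We write $\mu=is$ and study the equation
\begin{equation}\label{ode}
\Delta u=(s^2-\varrho^2)u,\qquad s\in S=\{\sigma_0\le\Re s\le\sigma_1\},
\end{equation}
where $0<\sigma_0\le\sigma_1$ are fixed. All constants in this section are uniform in $s\in S$.
Let $\beta=\varrho/s$, which is bounded on $S$, and
\[
D(z)=\big(1+(1-\beta)z\big)\big(1-(1+\beta)z\big).
\]
Choose $\delta\in(0,1)$ such that $|(1-\beta)z|\le1/2$ and $|D(z)-1|\le1/2$ for
$|z|\le\delta$ and $s\in S$. By (H0) there is $x_1\ge1$ such that
\[
|w|\le\sigma_0\delta,\qquad\big(|\beta|+|1-\beta^2|\big)|w|\le\sigma_0/2
\qquad\text{on }[x_1,\infty).
\]
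Define $\gamma=\gamma_s$ by the Riccati equation
\begin{equation}\label{ric}
\gamma'=-2s\gamma+wD(\gamma),\qquad\gamma(x_1)=0 .
\end{equation}
As long as $|\gamma|\le\delta$, the formula
$\gamma(x)=\int_{x_1}^xe^{-2s(x-t)}wD(\gamma)\,dt$ gives $|\gamma|\le3\delta/4$. So
$\gamma$ exists on $[x_1,\infty)$ and $|\gamma|\le\delta$ there. Schwarz's lemma gives
$|D(z)-1|\le|z|/(2\delta)$ for $|z|\le\delta$, whence
\begin{equation}\label{small}
|w\,(D(\gamma)-1)|\le\sigma_0|\gamma|/2 .
\end{equation}
For $x\ge x_1$ put
\[
X_s(x)=\exp\int_{x_1}^x\big(s+\beta w+(1-\beta^2)w\gamma\big)dt,\qquad
L_s(x)=\Re\int_{x_1}^x\big(\beta w+(1-\beta^2)w\gamma\big)dt .
\]
Then $|X_s(x)|\asymp e^{x\Re s+L_s(x)}$ and $\sigma_0/2\le(\log|X_s|)'\le C$.
In particular $|X_s|\geq1$.

\begin{lema}\label{sol}
Equation \eqref{ode} has solutions $u_s,\Phi_s$ on $[x_1,\infty)$, continuous in $s$, with
\[
A^{1/2}|u_s|\asymp|X_s|,\qquad|u_s'/u_s|\le C|s|,\qquad A^{1/2}|\Phi_s|\le C|X_s|^{-1}
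\]
and $A(u_s'\Phi_s-u_s\Phi_s')=1$. On this interval
$\varphi_{is}=c_+(s)u_s+c_-(s)\Phi_s$, where
\[
|c_\pm(s)|\le C\br s^N,\qquad|c_+(s)|\ge c\br s^{-N}d(s),\qquad
d(s):=\inf_{\mu\in\supp\nu}|s^2+\mu^2| .
\]
\end{lema}
\begin{proof}
Let $P=(1+(1-\beta)\gamma)X_s$ and $Q=(1-(1+\beta)\gamma)X_s$. Substituting \eqref{ric}
and using $s\beta=\varrho$, we find
\[
P'=(\varrho+w)P+(s-\varrho)Q,\qquad Q'=(s+\varrho)P-(\varrho+w)Q .
\]
Since $A'/(2A)=\varrho+w$, the function $u_s=A^{-1/2}P$ satisfies
$u_s'=(s-\varrho)A^{-1/2}Q$ and solves \eqref{ode}. We have $|P|\asymp|X_s|$,
$|Q|\le C|X_s|$ and $\int_x^\infty|P|^{-2}dt\le C|X_s(x)|^{-2}$. Thus $u_s$ and
$\Phi_s(x)=u_s(x)\int_x^\infty P^{-2}dt$ have the stated properties. The coefficients are
\[
c_+=A(\varphi_{is}'\Phi_s-\varphi_{is}\Phi_s'),\qquad
c_-=A(u_s'\varphi_{is}-u_s\varphi_{is}').
\]
Evaluating at $x_1$ and using \eqref{loc} gives the upper bounds.

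Let $\omega$ be smooth, equal to $0$ for $x\le x_1+1$ and to $1$ for $x\ge x_1+2$.
The function $v=\varphi_{is}-c_+\omega u_s$, extended evenly, is smooth and lies in
$L_A^2$. By \eqref{half}, $\|v\|\ge c\br s^{-N}$. By Theorem \ref{spec},
\[
d(s)\|v\|\le\|(\Delta+\varrho^2-s^2)v\|
=|c_+|\,\|2\omega'u_s'+u_s\Delta\omega\|\le C|s||c_+| .\qedhere
\]
\end{proof}

It remains to understand $L_s$. Define
\[
I_s(x)=\int_\R\frac{|W_x(\tau)|^2}{1+(\tau+2\Im s)^2}\,d\tau .
\]
Cutting $\R$ into unit intervals shows that
\begin{equation}\label{IK}
\sup_{s\in S}I_s(x)\asymp\sup_{\xi\in\R}\int_\xi^{\xi+1}|W_x(\tau)|^2d\tau .
\end{equation}

\begin{prop}\label{key}
Let $s\in S$ and $x\ge x_1$.
\begin{enumerate}
\item[1)] We have $|L_s(x)-W_x(0)\Re\beta|\le C(1+I_s(x))$.
\item[2)] If $\sigma_0\ge2\varrho$, then $L_s(x)-W_x(0)\Re\beta\ge cI_s(x)-C$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Gamma=\int_{x_1}^x|\gamma|^2dt$ and $Z=\int_{x_1}^xw\gamma\,dt$, so that
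\[
L_s(x)-W_x(0)\Re\beta=\Re Z-\Re(\beta^2Z)+O(1).
\]
Multiply \eqref{ric} by $\bar\gamma$, take real parts and integrate. Since $w$ is real,
\eqref{small} gives
\[
|\Re Z-2\Gamma\Re s|\le\sigma_0\Gamma/2+C .
\]
Multiplying \eqref{ric} by $\gamma/D(\gamma)$ instead, we get
\[
Z=\int_0^{\gamma(x)}\frac{z\,dz}{D(z)}+2s\int_{x_1}^x\frac{\gamma^2}{D(\gamma)}\,dt,
\qquad\text{hence}\qquad|\beta^2Z|\le\frac{4\varrho^2}{|s|}\,\Gamma+C .
\]
This proves 1) with $\Gamma$ in place of $I_s(x)$. If $\sigma_0\ge2\varrho$, then
$4\varrho^2/|s|\le\sigma_0$, and so $\Re Z-\Re(\beta^2Z)\ge\sigma_0\Gamma/2-C$. It is
therefore enough to show that $1+\Gamma\asymp1+I_s(x)$.

Let $k(t)=e^{-2st}\mathbf 1_{t>0}$ and $\ell=k*(w\mathbf 1_{[1,x]})$. By Plancherel's theorem,
\[
\int_\R|\ell|^2dt=\frac1{2\pi}\int_\R\frac{|W_x(\tau)|^2}{|2s+i\tau|^2}\,d\tau\asymp I_s(x).
\]
The function $\ell$ is uniformly bounded, vanishes for $t\le1$, and equals
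$\ell(x)e^{-2s(t-x)}$ for $t\geq x$. So its $L^2$-norm outside $[x_1,x]$ is $O(1)$.
On $[x_1,x]$,
\[
\gamma-\ell=k*\big(w(D(\gamma)-1)\mathbf 1_{[x_1,x]}\big)-k*(w\mathbf 1_{[1,x_1]}).
\]
As $\int|k|\,dt\le1/(2\sigma_0)$, Young's inequality and \eqref{small} yield
$\|\gamma-\ell\|_{L^2[x_1,x]}\le\frac14\Gamma^{1/2}+C$. The claim follows.
\end{proof}

\section{Fourier transform of $L^p$-Schwartz spaces}

We first reduce $(\mathrm I_e)$ to two estimates in which polynomial losses are allowed.

\begin{lema}\label{anker}
Let $\eta\ge0$ and assume {\rm(C1)} and {\rm(C3)}. Suppose that, for some constants
$C,N,x_1$ and some continuous seminorm $\mathfrak n$ on $\cS_e(T_\eta)$,
\begin{align}
|\varphi_\mu(x)|A(x)&\le C\br\mu^N\br x^Ne^{(\eta+\varrho)x},
&&x\ge0,\ |\Im\mu|\le\eta+1/\br x,\label{a}\\
|\cF_\Delta^{-1}h(x)|&\le\mathfrak n(h)\br x^Ne^{-(\eta+\varrho)x},
&&x>x_1,\ h\in PW_e.\label{b}
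\end{align}
Then $(\mathrm I_e)$ holds.
\end{lema}
\begin{proof}
By (C1), $\Delta$ is continuous on $\cS_{p,e}(\R)$. Cauchy's inequalities on discs of
radius $1/\br x$ turn \eqref{a} into
\[
|\partial_\mu^k\varphi_\mu(x)|A(x)\le C_k\br\mu^N\br x^{N+k}e^{(\eta+\varrho)x},
\qquad\mu\in T_\eta .
\]
Hence $\sup_{T_\eta}\br\mu^{-N}|\partial_\mu^k\widehat{\Delta^nf}|$ is a continuous
seminorm of $f\in\cD_e$, for all $n$ and $k$. We take $n=0$ for bounded $\mu$. For large
$\mu$ we apply Leibniz's rule to $\hat f=(-\mu^2-\varrho^2)^{-n}\widehat{\Delta^nf}$.
This shows that $\cF_\Delta$ is continuous.

Now let $h=\cC g\in PW_e$ and $f=\cF_\Delta^{-1}h$. By Lemma \ref{gap}, \eqref{loc} and
\eqref{temp}, the $C^k$-norm of $f$ on any compact set is a continuous seminorm of $h$.
Let $\omega$ be smooth, equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[0,\infty)$. For
integers $j\ge1$ put $h_j=\cC(\omega(|\cdot|-j)g)$. Then $h-h_j\in PW_{e,j}$, so
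$f=\cF_\Delta^{-1}h_j$ on $[j,\infty)$ by Proposition \ref{pw}. In view of \eqref{euc},
for each $n$ there is a continuous seminorm $\mathfrak n_n$ with
$\mathfrak n(h_j)\le j^{-n}\mathfrak n_n(h)$ for all $j$. Applying \eqref{b} to $h_j$ on
$[j,j+1]$, we see that $\sup_{x\geq0}\br x^ne^{(\eta+\varrho)x}|f(x)|$ is a continuous
seminorm of $h$ for every $n$. The same holds with $\Delta^kf$ in place of $f$.

The mean value theorem, the identity $(Af')'=A\Delta f$ and (H0) give
\[
|f'(x)|\le C\sup_{[x,x+1]}(|f|+|\Delta f|),\qquad x\ge1.
\]
This controls all the functions $(\Delta^kf)'$ as well. On $[1,\infty)$, each derivative
of $f$ is a finite combination of the $\Delta^kf$ and $(\Delta^kf)'$, with coefficients
polynomial in $w$ and its derivatives. By (C1), $\cF_\Delta^{-1}$ is continuous.
\end{proof}

\begin{lema}\label{suff}
If $\eta>0$, then {\rm(C1)}, {\rm(C2)} and {\rm(C3)} together imply $(\mathrm I_e)$.
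\end{lema}
\begin{proof}
We verify \eqref{a} and \eqref{b}, using Section 4 with $\sigma_0=\eta$ and
$\sigma_1=\eta+1$. By (C2), \eqref{IK} and Proposition \ref{key}, we have
$|W_x(0)|+|L_s(x)|\le C\log\br x$. So Lemma \ref{sol} and \eqref{AW} give, for $s\in S$
and $x\geq x_1$,
\begin{equation}\label{two}
|\varphi_{is}(x)|A(x)\le C\br s^N\br x^Ne^{(\Re s+\varrho)x},\qquad
|\Phi_s(x)|\le C\br x^Ne^{-(\eta+\varrho)x}.
\end{equation}
As $\varphi_\mu$ is even in $\mu$, this proves \eqref{a} on the two lines
$|\Im\mu|=\eta+1/\br x$. The Phragm\'en--Lindel\"of principle, applied to the bounded
function $\mu\mapsto(\mu+i(\eta+2))^{-N}\varphi_\mu(x)$, extends it to the strip between
them. For $x\le x_1$, \eqref{a} follows from \eqref{loc}.

By Lemma \ref{gap}, $\supp\nu\subset[0,\infty)\cup i[0,\eta]$. Factoring $s^2+\mu^2$, we get
\begin{equation}\label{dist}
d(s)\ge\eta\min(\eta,|s-\eta|),\qquad s\in S .
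\end{equation}
Let $h\in PW_e$, $f=\cF_\Delta^{-1}h$ and $\eta<\sigma\le\eta+1$. We claim that
\begin{equation}\label{inv}
f(x)=\frac1{\pi i}\int_{\Re s=\sigma}h(is)\,\frac{\Phi_s(x)}{c_+(s)}\,s\,ds,\qquad x>x_1 .
\end{equation}
The integral converges absolutely and locally uniformly, by Lemma \ref{sol} and
\eqref{dist}. Since $h$ is even, the residue theorem gives
\[
h(\mu)=\frac1{\pi i}\int_{\Re s=\sigma}\frac{h(is)\,s\,ds}{s^2+\mu^2},\qquad\mu\in T_\eta .
\]
Let $\phi\in\cD_e$ vanish near $[-x_1,x_1]$. By Fubini's theorem,
\[
\int_0^\infty f\phi A\,dx=\int h\hat\phi\,d\nu
=\frac1{\pi i}\int_{\Re s=\sigma}h(is)v_s(0)\,s\,ds,\qquad
v_s:=\int\frac{\hat\phi(\mu)\varphi_\mu}{s^2+\mu^2}\,d\nu .
\]
The function $v_s$ is smooth and even, lies in $L^2_A$, and satisfies
$(s^2-\varrho^2-\Delta)v_s=\phi$. It therefore equals $v_s(0)\varphi_{is}$ on $[0,x_1]$,
and it is a multiple of $\Phi_s$ to the right of $\supp\phi$. Green's formula yields
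\[
\int_{x_1}^\infty\phi\,\Phi_sA\,dx=\big[A(v_s'\Phi_s-v_s\Phi_s')\big](x_1)=v_s(0)c_+(s).
\]
As $\phi$ is arbitrary, \eqref{inv} follows.

Suppose first that $h(i\eta)=0$, so that $h(is)/(s-\eta)$ is entire. Insert \eqref{two},
\eqref{dist} and the lower bound for $c_+$ into \eqref{inv}, and let
$\sigma\downarrow\eta$. We obtain
\[
|f(x)|\le C\br x^Ne^{-(\eta+\varrho)x}
\int_{\Re s=\eta}\frac{\br s^N|h(is)|}{\min(1,|s-\eta|)}\,|ds| .
\]
The integral is at most $C\sup_{T_\eta}\br\mu^{N+2}(|h|+|h'|)$, which proves \eqref{b}
for such $h$. In general, fix $h_0\in PW_e$ with $h_0(i\eta)=1$ and apply this to
$h-h(i\eta)h_0$. Since $\cF_\Delta^{-1}h_0\in\cD_e$, we get \eqref{b} for all $h$.
\end{proof}

We turn to the converse.

\begin{lema}\label{nec1}
For every $\eta\geq0$, property $(\mathrm I_e)$ implies {\rm(C1)} and {\rm(C3)}.
\end{lema}
\begin{proof}
Condition (C3) follows from Lemma \ref{gap}. Multiplication by $\mu^2+\varrho^2$ is
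continuous on $\cS_e(T_\eta)$. Hence $f\mapsto\Delta f-f''=(A'/A)f'$ is continuous on
$\cD_e$ for the topology of $\cS_p(\R)$. Take $\phi\in C_c^\infty(-1,1)$ with $\phi(t)=t$
near $0$. For $x\ge2$ let $f(t)=e^{-(\eta+\varrho)x}\phi(|t|-x)$. Each seminorm of $f$
grows at most polynomially in $x$, and $(A'/A)f'=e^{-(\eta+\varrho)x}A'/A$ near $t=x$.
This gives (C1).
\end{proof}

\begin{lema}\label{nec2}
If $\eta>0$, then $(\mathrm I_e)$ implies {\rm(C2)}.
\end{lema}
\begin{proof}
We use Section 4 with $\sigma_0=\sigma_1=\sigma>\max(\eta,2\varrho)$. Then
$d(s)\ge(\sigma-\varrho)^2$, and so $|c_+(s)|\ge c\br s^{-N}$. Throughout, $x$ is large.

\emph{Step 1: high frequencies.} By Lemma \ref{nec1} there is $M\ge1$ with
$|w'(t)|\le Ct^{M-1}$ for $t\ge1$. For $1\le t\le x+1$, integration by parts gives
$|W_t(\tau)|\le Cx^M/|\tau|$, and Plancherel's theorem gives $\int_\R|W_t|^2d\tau\le Cx$.
Using the first bound for $|\tau|\ge|\Im s|$ and the second for $|\tau|<|\Im s|$, we get
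\begin{equation}\label{high}
I_s(t)\le C\qquad\text{if }|\Im s|\ge x^M,\ 1\le t\le x+1 .
\end{equation}

\emph{Step 2: a lower bound for $W_x(0)$.} Take $s=\sigma+ix^M$. Then
$|\beta|\le\varrho/x$, so \eqref{high} and Proposition \ref{key} show that
$|L_s|\le C$ on $[x_1,x+1]$. By Lemma \ref{sol} and \eqref{AW},
\[
|\varphi_{is}(t)|A(t)\le Cx^Ne^{(\sigma+\varrho)t+W_t(0)},\qquad x_1\le t\le x+1 .
\]
On $[0,x_1]$ the left side is bounded, by \eqref{loc}. Let
$g(t)=\chi(|t|-x)e^{-ix^M|t|}$, $h=\cC g$ and $f=\cF_\Delta^{-1}h\in\cD_{e,x+1}$. We have
$|h(is)|=|\int_0^\infty g(t)\cosh(st)\,dt|\ge ce^{\sigma x}$. The continuity of
$\cF_\Delta^{-1}$ and \eqref{euc} give
$|f(t)|\le Cx^Ne^{\eta x}e^{-(\eta+\varrho)t}$ for $t\geq0$. Since $h(is)=\hat f(is)$,
\[
e^{\sigma x}\le Cx^Ne^{\eta x}\Big(1+\int_{x_1}^{x+1}e^{(\sigma-\eta)t+W_t(0)}dt\Big)
\le Cx^Ne^{\sigma x+W_x(0)} .
\]
The last inequality holds because the derivative $\sigma-\eta+w(t)$ of the exponent has
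a positive limit. Thus
\begin{equation}\label{low}
W_x(0)\ge-C\log x .
\end{equation}

\emph{Step 3: the remaining frequencies.} Let $\Re s=\sigma$, $|\Im s|\le x^M$, and
\[
f(t)=\chi(|t|-x)\,\frac{(Au_s)(x)}{(Au_s)(|t|)} .
\]
The quotient is uniformly bounded on $[x-1,x+1]$. The function $z=u_s'/u_s$ is $O(|s|)$
and satisfies $z'=s^2-\varrho^2-(A'/A)z-z^2$. By (C1), each derivative of $z$ on
$[x-1,x+1]$, and hence each derivative of $f$, is bounded by a power of $x$, uniformly in
$s$. The continuity of $\cF_\Delta$ gives
$\sup_{T_\eta}|\hat f|\le Cx^Ne^{(\eta+\varrho)x}$. By Proposition \ref{pw}, the function
$e^{-(x+1)\zeta}\hat f(i\zeta)$ is bounded for $\Re\zeta\ge\eta$. The
Phragm\'en--Lindel\"of principle now yields
\[
|\hat f(is)|\le Cx^Ne^{(\sigma+\varrho)x}.
\]
On the other hand,
\[
\hat f(is)=(Au_s)(x)\Big(c_+(s)+c_-(s)\int\chi(t-x)\frac{\Phi_s(t)}{u_s(t)}\,dt\Big).
\]
Here $|c_+|\ge cx^{-N}$, $|c_-|\le Cx^N$ and
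$|\Phi_s/u_s|\le C|X_s|^{-2}\le Ce^{-\sigma t}$. So the bracket has modulus at least
$cx^{-N}$. Since $|Au_s|(x)\asymp e^{(\sigma+\varrho)x+W_x(0)+L_s(x)}$, we conclude that
$W_x(0)+L_s(x)\le C\log x$. By part 2) of Proposition \ref{key},
\[
(1+\Re\beta)W_x(0)+cI_s(x)\le C\log x .
\]
We have $0\le\Re\beta\le1/2$ and $I_s\geq0$. Together with \eqref{low}, this gives
$|W_x(0)|+I_s(x)\le C\log x$ for $|\Im s|\le x^M$. By \eqref{high} and \eqref{IK},
condition (C2) holds.
\end{proof}

Proposition \ref{red} and Lemmas \ref{suff}, \ref{nec1} and \ref{nec2} establish our
first result.

\begin{thm}\label{main}
Let $A$ satisfy {\rm(H0)} and {\rm(H1)} with $\varrho>0$. Let $0<p<2$ and
$\varepsilon\in\R$. Then $\cF_{A,\varepsilon}$ extends to a topological isomorphism from
$\cS_p(\R)$ onto $\cS(\Omega_{p,\varepsilon})$ if and only if {\rm(C1)}, {\rm(C2)} and
{\rm(C3)} hold.
\end{thm}

Whenever \eqref{a} holds, $A\,\cM\varphi_\mu$ obeys a bound of the same form. So, here
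and in Theorem \ref{cheb}, the extension is given by the defining integral, which
converges absolutely for $f\in\cS_p(\R)$ and $\lambda\in\Omega_{p,\varepsilon}$.

\section{The case of Ch\'ebli functions}

Let $A$ be a Ch\'ebli function, so that $w$ is nonnegative and nonincreasing. The case
$\eta=0$ depends on the size of $\varphi_0$. The following bound has the shape of the
zero-energy WKB approximation; compare \cite{Yaf} for slowly decreasing potentials.

\begin{prop}\label{phi0}
Let $r_*=\sqrt{w^2+2\varrho w}-w$. The function $\psi(x)=e^{\varrho x}\varphi_0(x)$ is
nondecreasing on $[0,\infty)$, and
\[
\exp\int_0^xr_*\,dt\le\psi(x)\le(1+\varrho x)\exp\int_0^xr_*\,dt .
\]
\end{prop}
\begin{proof}
If $\varrho=0$, then $\psi=1$ and $r_*=0$. Let $\varrho>0$ and $a=e^{-2\varrho x}A$. We
have $(a\psi')'=2\varrho wa\psi$, $\psi(0)=1$ and $\psi'(0)=\varrho$. Hence $\psi$ and
$\psi'$ stay positive. The function $r=\psi'/\psi$ satisfies $r(0)=\varrho$ and
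\[
r'=2w(\varrho-r)-r^2=-(r-r_*)(r+r_*+2w).
\]
Note that $r_*$ is nonincreasing and $0\le r_*<\varrho$.

Suppose that $r(x_0)<r_*(x_0)$. On the largest interval $(x',x_0]$ where $r<r_*$, both
$r$ and $r-r_*$ increase. This forces $x'=0$ and $\varrho=r(0)\le r(x_0)<\varrho$, a
contradiction. So $r\ge r_*$, which gives the lower bound.

It follows that $r'\le0$ and $r\le\varrho$. Therefore
\[
0\le r'+r^2\le2w(\varrho-r_*)=r_*^2\le r_*r .
\]
The first inequality gives $1/r(x)\le x+1/\varrho$. The others give $r\le r_*-r'/r$.
Integrating over $[0,x]$, we obtain the upper bound.
\end{proof}

\begin{thm}\label{cheb}
Let $A$ be a Ch\'ebli function, $0<p\le2$ and $\varepsilon\in\R$. Then
$\cF_{A,\varepsilon}$ extends to a topological isomorphism from $\cS_p(\R)$ onto
$\cS(\Omega_{p,\varepsilon})$ if and only if {\rm(C1)} and \eqref{theta} hold.
\end{thm}
\begin{proof}
Since $w\ge0$, every $f\in\cD_e$ satisfies
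\[
\varrho\|f\|^2\le\frac12\int_0^\infty|f|^2A'dx
=-\Re\int_0^\infty f'\bar fA\,dx\le\|f'\|\,\|f\| .
\]
So (C3) holds for all $p$. Also
$\int_\R|W_x|^2d\tau=2\pi\int_1^xw^2dt\le CW_x(0)$, so (C2) is equivalent to
$\int_1^xw\,dt=O(\log x)$. For $\eta>0$ the result now follows from Theorem \ref{main}.

Let $\eta=0$ and $a=e^{-2\varrho x}A$. If $\varrho>0$, then $r_*\asymp\sqrt w$ and
$w\le C\sqrt w$ on $[1,\infty)$. If $\varrho=0$, then $\psi=1$. In both cases
Proposition \ref{phi0} and \eqref{AW} show that \eqref{theta} holds if and only if
$\psi$ and $a$ have at most polynomial growth.

Assume this growth and (C1). The function $y=\varphi_\mu/\varphi_0$ solves
$y''+2(w+\psi'/\psi)y'+\mu^2y=0$. By Lemma \ref{energy},
$|\varphi_\mu(x)|\le e^{|\Im\mu|x}\varphi_0(x)$ for $x\geq0$, which gives \eqref{a}.
Since $\supp\nu\subset\R$ by Lemma \ref{gap}, we also have
$|\cF_\Delta^{-1}h|\le\varphi_0\int|h|\,d\nu$. With \eqref{temp} this gives \eqref{b}.
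Lemma \ref{anker} and Proposition \ref{red} yield (I).

Conversely, (I) implies $(\mathrm I_e)$, and hence (C1) by Lemma \ref{nec1}. For $x\geq2$
and $f(t)=\chi(|t|-x)$, the continuity of $\cF_\Delta$ gives
\[
\int\chi(t-x)\psi(t)a(t)e^{\varrho t}dt=\hat f(0)\le Cx^Ne^{\varrho x}.
\]
Both $\psi$ and $a$ are positive and nondecreasing, so both have at most polynomial growth.
\end{proof}

\begin{coro}\label{corr}
Let $A$ be a Ch\'ebli function satisfying {\rm(H4)}.
\begin{enumerate}
\item[1)] The space $\cS_p(\R)$ coincides with the one defined in \cite{BBS} by means of
the weight $\varphi_0^{-2/p}$. Property {\rm(I)} holds for all $0<p\le2$ and all
$\varepsilon\in\R$.
\item[2)] If $\varrho>0$, $|\varepsilon|<1$ and $0<p\le2/(1+\sqrt{1-\varepsilon^2})$, then
$\cF_{A,\varepsilon}$ does not map $\cS_p(\R)$ onto $\cS(\C_{p,\varepsilon})$.
\end{enumerate}
\end{coro}
\begin{proof}
Hypothesis (H4) implies (C1) and \eqref{theta}, and it gives $1\le\psi(x)\le C\br x$ by
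Proposition \ref{phi0}. This proves 1).

For 2), write $\C_{p,\varepsilon}=T_{\eta_0}$, where
$0\le\eta_0=\eta-\varrho\sqrt{1-\varepsilon^2}<\eta$, and pick $\eta_1\in(\eta_0,\eta)$.
One branch of $\sqrt{\lambda^2-(1-\varepsilon^2)\varrho^2}$ is $\lambda+O(1/|\lambda|)$
at infinity. So for large $R$ the half-strip
$U=\{\Re\lambda>R,\ |\Im\lambda|<\eta_1\}$ lies in $\Omega_{p,\varepsilon}$. By 1),
$\cF_{A,\varepsilon}f$ is holomorphic on $U$ for every $f\in\cS_p(\R)$. Take
$\lambda_0\in U\setminus T_{\eta_0}$. The function $e^{-\lambda^2}/(\lambda-\lambda_0)$
belongs to $\cS(\C_{p,\varepsilon})$, but it has no holomorphic continuation from
$(R,\infty)$ to $U$.
\end{proof}

\begin{rems}
In these remarks $\varrho>0$.

1) The discrepancy with \cite{BBS} arises in the proof of Lemma 8.11 there. A weight with
exponent $\varrho(2/p-1+\sqrt{1-\varepsilon^2})$ is absorbed by a shift of contour, while
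the strip only allows a shift by $\varrho(2/p-1-\sqrt{1-\varepsilon^2})$.

2) Let $A$ be a Ch\'ebli function satisfying (C1), with $w(x)\asymp x^{-k}$ at infinity.
Then (I) holds for $p<2$ exactly when $k\ge1$, and for $p=2$ exactly when $k\ge2$. Thus
for $A(x)=|x|\,|\sinh x|^{2\varrho}$ it holds for every $p<2$ and fails for $p=2$.

3) We return to general weights and let $p\le1$. If $w(x)=x^{-k}\sin x$ for large $x$,
with $k>0$, then (I) holds exactly when $k\ge1/2$. Indeed, integration by parts gives
$|W_x(\tau)|\le C/\operatorname{dist}(\tau,\{\pm1\})$, so (C2) is equivalent to
$\int_1^xw^2dt=O(\log x)$. If instead $w(x)=\sin(x^2)/\log x$ for large $x$, then
$W_x(\tau)$ is bounded uniformly in $x$ and $\tau$ by van der Corput's lemma. So (I)
holds, although $w$ belongs to no $L^q(1,\infty)$ with $q<\infty$.
\end{rems}

\end{document}
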